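\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[text={145mm,228mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{set}[thm]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title{On curves with elliptic subcovers of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

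\begin{abstract}
We show that the $d$-elliptic loci in the moduli space of complex curves of genus $g$, taken over all $d\ge 2$, have a common point if and only if $3\le g\le 7$. In each of these genera we construct a curve with minimal maps of every degree $d\ge 2$ to one fixed elliptic curve. For every $g\ge 3$ we obtain a curve with such maps in all degrees $d\ge g/2+2$. The proofs combine elliptic fibrations on Kummer surfaces with primitive representations by Hermitian lattices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Maps from curves to elliptic curves have been studied since the work of Legendre and Jacobi on the reduction of abelian integrals. Let $C$ be a smooth complex projective curve of genus $g\ge 2$. A non-constant map from $C$ to an elliptic curve is {\it minimal} if it does not factor through an isogeny of degree greater than one. We call $C$ {\it $d$-elliptic} if it has a minimal map of degree $d$. For $d\ge2$, the $d$-elliptic curves form a closed subvariety $\CM_{g}(d)\subset\CM_g$ of codimension $g-1$. It is the preimage under the Torelli map of a Noether--Lefschetz locus in $\mathcal{A}_g$; see \cite{Lia21,GL24} for recent work on its cycle class. In genus two these loci are the Humbert surfaces of square discriminant, whose intersections can be studied through Kani's refined Humbert invariant \cite{Kan94}.

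Can one curve be $d$-elliptic for every $d$? In other words, for which $g$ is
$$
\CZ_g:=\bigcap_{d\ge 2}\CM_g(d)
$$
non-empty? Howe \cite{How26} recently treated genus two. He classified the pairs $(C,E)$ such that $C$ has maps of every degree $d\ge2$ to the elliptic curve $E$, and he showed that no curve of genus two has minimal maps of all these degrees. Thus $\CZ_2=\emptyset$. To our knowledge, no point of $\CZ_g$ was known in any genus. The most natural candidate, the Klein quartic, is not $4$-elliptic (Remark \ref{rem:klein}). Note also that four of the loci $\CM_g(d)$ already have an intersection of negative expected dimension. Our main result answers the question in all genera.

\begin{thm}\label{thm:main}
For an integer $g\ge2$, the following statements are equivalent:
\begin{enumerate}
\item $\CZ_g$ is non-empty;
\item there are a curve $C$ of genus $g$ and an elliptic curve $E$ such that $C$ has a minimal map of degree $d$ to $E$ for every $d\ge2$;
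\item $3\le g\le 7$.
\end{enumerate}
In {\rm (2)} one may take $j(E)=-3375$ for $g=3,6$, and $j(E)=8000$ for $g=4,5,7$.
\end{thm}

The bound $g\le7$ is the classical Castelnuovo--Severi inequality for maps of degrees $2$ and $3$. So the content of the theorem is that, for $g\ge3$, the infinitely many remaining degrees impose no further restriction on the genus. Together with Howe's examples, this also settles the version without minimality.

\begin{cor}\label{cor:howe}
A curve of genus $g\ge 2$ with maps of every degree $d\ge2$ to a fixed elliptic curve exists if and only if $g\le7$.
\end{cor}

If finitely many degrees may be omitted, then genus two is the only exception.

\begin{thm}\label{thm:large}
For every $g\ge3$, some curve of genus $g$ has minimal maps of all degrees $d\ge g/2+2$ to a fixed elliptic curve. No curve of genus two is $d$-elliptic for all sufficiently large $d$.
\end{thm}

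We outline the proof of Theorem \ref{thm:main}. A local obstruction forces the Jacobian of a curve in $\CZ_g$ to have at least three isogenous elliptic factors (Proposition \ref{prop:obstruction}). For $g\ge4$ we cannot simply prescribe the Jacobian, since a principally polarized abelian variety need not come from a curve. Instead we prescribe two factors, in the form of a polarization of type $(1,g-1)$ on $A=E\times E$. For $4\le g\le 7$, the symmetric curves through $2g-2$ suitable points of $A[2]$ form a pencil of bielliptic curves. Their quotients are the fibres of an elliptic fibration on the Kummer surface of $A$. We prove that one smooth fibre is isomorphic to $E$, which gives the third factor (Proposition \ref{prop:curve}). It remains to show that an explicit Hermitian lattice of rank $3$ primitively represents every $d\ge2$ (Proposition \ref{prop:universal}). Genus three is handled by gluing.

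The pencils are analogues of Barth's pencil on a surface of type $(1,2)$ \cite{Bar87}, and the descent of symmetric linear systems to Kummer surfaces is studied by Bauer \cite{Bau94}. On the arithmetic side, we secure primitivity by fixing one coordinate and applying a universal quaternary form to the others. Yang--Yu \cite{YY21} used this device to place the Fermat cubic fourfold on every Hassett divisor.

\section{Elliptic subcovers and lattices}

This section fixes notation and proves the negative parts of the theorems. We use \cite{BL04} for standard facts on abelian varieties.

\subsection{Minimal maps}
A non-constant map $\varphi:C\to E$ factors through the unramified cover of $E$ defined by the subgroup $\varphi_*H_1(C,\Z)$. Hence the index of this subgroup divides $\deg\varphi$, and $\varphi$ is minimal if and only if $\varphi_*$ is surjective.

The {\it degree} of an elliptic curve in a polarized abelian variety is the degree of the restricted polarization. By duality, minimal maps $C\to E$ of degree $d$ correspond, up to translation, to injective homomorphisms from $E$ to the Jacobian $(JC,\Theta)$ with image of degree $d$.

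\begin{lem}[Castelnuovo--Severi]\label{lem:CS}
If $C$ has maps of coprime degrees $d,d'$ to elliptic curves $E,E'$, then $g\le dd'+1$.
\end{lem}

\begin{proof}
The map $C\to E\times E'$ is birational onto its image $D$. The Hodge index theorem gives $D^2\le 2dd'$, and $2g-2\le D^2$ by adjunction.
\end{proof}

\begin{prop}\label{prop:obstruction}
Suppose that $C$ is $d$-elliptic for all sufficiently large $d$. Then $JC$ has an isogeny factor $E^3$ where $E$ has complex multiplication, or an isogeny factor $E^4$. In particular, $g\ge3$.
\end{prop}

\begin{proof}
Suppose not. Let $E$ be an elliptic isogeny factor of $JC$, and equip $\Hom(E,JC)$ with the positive definite form $Q(v)=\deg v^*\Theta$. Either $Q$ has rank at most $3$, or it comes from a binary Hermitian form and so has rank $4$ and square discriminant. In both cases $Q$ is rationally similar to a subform of the norm form of a definite quaternion algebra. Therefore $Q$ is anisotropic at some prime $p$. By compactness, the $p$-adic valuation of $Q(v)$ is bounded on vectors $v$ not divisible by $p$.

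An elliptic subgroup of $JC$ isogenous to $E$ is the image of such a vector $v$, and its degree divides $Q(v)$. So some power of $p$ divides none of these degrees. Only finitely many isogeny classes of elliptic curves occur in $JC$. If $d$ is a multiple of all the corresponding prime powers, then $C$ is not $d$-elliptic, a contradiction.
\end{proof}

\subsection{Hermitian forms}\label{sec:herm}
Put $\alpha=(1+\sqrt{-7})/2$. From now on, $\CO$ is one of the principal ideal domains $\Z[\sqrt{-2}]$ and $\Z[\alpha]$. We write $K$ for its fraction field, $N$ for the norm and $\Tr$ for the trace. Let $E=\mathbb{C}/\CO$, so that $j(E)=8000$ or $-3375$ respectively. A vector in $\CO^r$ is {\it primitive} if its coordinates generate the unit ideal.

Let $A=E\times E$ and identify $\Hom(A,E)$ with $\CO^2$. A class $L\in\NS(A)$ defines the function $h(\psi)=L\cdot\psi^*[0]$ on $\CO^2$. This identifies $\NS(A)$ with the group of Hermitian forms
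$$
h(x,y)=aN(x)+\Tr(\beta\bar xy)+cN(y),\qquad a,c\in\Z,\ \beta\in\CO.
$$
We write $h=[a,\beta,c]$. Then $L^2=2n$ with $n=ac-N(\beta)$, and
\begin{equation}\label{eq:square}
a\,h(x,y)=N(ax+\beta y)+nN(y).
\end{equation}
The class $L$ is ample exactly when $h$ is positive definite, and $\NS(A)$ has discriminant $-8$ or $-7$. The elliptic subgroups of $A$ are the kernels of the primitive vectors $\psi$, and $\ker\psi$ has degree $h(\psi)$.

\section{Bielliptic curves on abelian surfaces}

In this section we attach a curve to a binary Hermitian form and compute the degrees of its maps to $E$. For elliptic K3 surfaces we refer to \cite[Chapters 2 and 11]{Huy16}.

\begin{set}\label{setup}
Let $L$ be an ample class on $A=E\times E$, indivisible in $\NS(A)$, with Hermitian form $h$ and with $L^2=2n$, where $3\le n\le6$. We assume that
\begin{enumerate}
\item $A$ has no elliptic subgroup of degree $1$;
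\item $A$ has at most one elliptic subgroup of degree $2$, and none if $n\ge5$.
\end{enumerate}
\end{set}

\subsection{The pencil}
The alternating form of $L$ reduces to a form $\langle\,,\rangle$ on $A[2]=H_1(A,\Z/2\Z)$. It has rank $4$ for odd $n$ and rank $2$ for even $n$. Represent $L$ by a symmetric line bundle, and lift $-1_A$ to an involution of this bundle. The involution acts on the fibre at $x\in A[2]$ by a sign $(-1)^{q(x)}$, and
$$
q(x+y)+q(x)+q(y)+q(0)=\langle x,y\rangle .
$$
Every function $q:A[2]\to\F_2$ with this property arises in this way, by the Appell--Humbert theorem (see \cite[\S\S4.6--4.7]{BL04}). Put $\Sigma=q^{-1}(1)$.

\begin{lem}\label{lem:sigma}
One can choose $q$ so that
\begin{enumerate}
\item $|\Sigma|=2n$;
\item no translate of an elliptic subgroup of degree $2$ contains four points of $\Sigma$;
\item the differences of the points of $\Sigma$ generate $A[2]$.
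\end{enumerate}
\end{lem}

\begin{proof}
For odd $n$, the possible values of $|\Sigma|$ are $6$ and $10$. For even $n$, we have $|\Sigma|=8$ if $q$ is non-constant on the radical of $\langle\,,\rangle$, and otherwise both $4$ and $12$ occur. So (1) can be achieved.

Let $D$ be an elliptic subgroup of degree $2$. Then $n\le 4$ and $D[2]$ is an isotropic plane. If $n=3$, then $q$ restricts to affine functions with distinct linear parts on the four cosets of $D[2]$. Hence three cosets contain two points of $\Sigma$ each, and the fourth contains none. If $n=4$, then $D[2]$ contains a non-zero element $r$ of the radical, and we choose $q$ with $q(r)\ne q(0)$. Then each coset contains two points of $\Sigma$. This proves (2).

If (3) fails, then $\Sigma$ lies in an affine hyperplane, and $q$ vanishes on the complementary one. So $|\Sigma|\le8$ and there is an isotropic subspace of dimension $3$. This forces $n=4$. But then $\Sigma$ is the whole hyperplane and $q$ is affine, which is impossible since $\langle\,,\rangle\neq0$.
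\end{proof}

Fix such a $q$. Let $b:\widetilde A\to A$ be the blow-up of $A[2]$, with exceptional curves $\widetilde R_x$. Let $\rho:\widetilde A\to Y$ be the double cover of the Kummer surface, and put $R_x=\rho(\widetilde R_x)$, so that $\rho^*R_x=2\widetilde R_x$. Along the fixed curves, the involution acts trivially on the fibres of $b^*L(-\sum_{x\in\Sigma}\widetilde R_x)$. Hence this bundle equals $\rho^*F$ for a line bundle $F$ on $Y$, and
$$
F^2=0,\qquad F\cdot R_x=1\quad(x\in\Sigma),\qquad F\cdot R_x=0\quad(x\notin\Sigma).
$$
For divisors $\Gamma,\Gamma'$ on $Y$, the divisors $D=b_*\rho^*\Gamma$ and $D'=b_*\rho^*\Gamma'$ satisfy
\begin{equation}\label{eq:int}
D\cdot D'=2\,\Gamma\cdot\Gamma'+\sum_{x\in A[2]}(\Gamma\cdot R_x)(\Gamma'\cdot R_x).
\end{equation}

\begin{lem}\label{lem:nef}
The system $|F|$ defines an elliptic fibration $f:Y\to\PP^1$. The curves $R_x$ with $x\in\Sigma$ are sections, and the other $R_x$ lie in fibres.
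\end{lem}

\begin{proof}
The class $F$ is primitive and isotropic, so it suffices to show that it is nef. Since $\rho^*F\cdot b^*L>0$, Riemann--Roch gives $h^0(F)\ge2$. Suppose that $F\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then $\Gamma$ is a fixed component of $|F|$, it has $\Gamma^2=-2$, and it is none of the $R_x$. Take a general $G\in|F-\Gamma|$ and put
$$
D=b_*\rho^*\Gamma,\qquad M=b_*\rho^*G,\qquad m_x=\Gamma\cdot R_x .
$$
The divisors $D$ and $M$ are effective, symmetric and non-zero, and $L\equiv D+M$. By \eqref{eq:int}, we have $D^2=\sum m_x^2-4$ and $L\cdot D\le\sum_{x\in\Sigma}m_x-2$. Therefore
\begin{equation}\label{eq:DM}
D\cdot M\le 2+\sum_{x\in\Sigma}m_x-\sum_{x\in A[2]}m_x^2\le2 .
\end{equation}
If $D^2$ and $M^2$ were both positive, then the Hodge index theorem would give $D\equiv M$, and $L$ would be divisible by $2$. So one of $D,M$ has square zero. That divisor is a sum of translates of an elliptic subgroup, of total degree $D\cdot M\le 2$. By Setup \ref{setup}, it is a single translate of degree $2$. Thus equality holds throughout \eqref{eq:DM}, which means that $m_x\in\{0,1\}$ on $\Sigma$ and $m_x=0$ elsewhere.

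If $D^2=0$, then $D$ contains four points of $\Sigma$, contrary to Lemma \ref{lem:sigma}. Hence $M^2=0$ and $\sum m_x^2=D^2+4=2n$. It follows that $m_x=1$ on all of $\Sigma$, so $G\cdot R_x=0$ for every $x$, and $\rho^*G=b^*M$. Each $\widetilde R_x$ has even multiplicity in $\rho^*G$. So $M$ has even multiplicity at each point of $A[2]$. But a symmetric translate of an elliptic subgroup is smooth and contains four such points, a contradiction.
\end{proof}

\begin{lem}\label{lem:fibre}
Some fibre of $f$ is smooth and isomorphic to $E$.
\end{lem}

\begin{proof}
We first exclude fibres of type $\mathrm{I}_0^*$. Let $2T_0+T_1+\dots+T_4$ be such a fibre, and put $D_i=b_*\rho^*T_i$. Then $L\equiv2D_0+D_1+\dots+D_4$ and $D_i^2\ge0$.

Suppose that $T_0$ is not one of the $R_x$. It meets no section, so it meets only those $R_x$ that occur among $T_1,\dots,T_4$. If there are $k$ of them, then $D_0^2=k-4$ by \eqref{eq:int}. Hence $k=4$ and $L\equiv2D_0$, which is impossible.

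Suppose that $T_0=R_x$. Then $D_0=0$, and none of $T_1,\dots,T_4$ is an $R_y$. A section meets only one of them. So \eqref{eq:int} gives $D_i\cdot D_j=1$ for $1\le i<j\le4$. Since $L^2\le12$, all $D_i^2$ vanish. Then $D_1,\dots,D_4$ span a sublattice of $\NS(A)$ of rank $4$ and discriminant $-3$. This is impossible, as $\NS(A)$ has discriminant $-8$ or $-7$.

Next we show that the $j$-function of $f$ is non-constant. The fibration has a singular fibre, and a singular fibre at which $j\ne0,1728,\infty$ has type $\mathrm{I}_0^*$. So a constant value of $j$ would have to be $0$ or $1728$. The Weierstrass equation would then give an automorphism of $Y$ acting on $H^{2,0}(Y)$ by a root of unity $\zeta$ of order $3$ or $4$. The line $H^{2,0}(Y)$ is defined over $K$ with respect to $H^2(Y,\Q)$, because the same is true for $A$. Hence $\zeta\in K$, which is false.

So $j:\PP^1\to\PP^1$ takes the value $j(E)\neq 0,1728$. The corresponding fibre is not of type $\mathrm{I}_0^*$, and is therefore smooth.
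\end{proof}

\subsection{Maps to $E$}

\begin{prop}\label{prop:curve}
Under Setup \ref{setup}, there is a curve $C$ of genus $n+1$ such that every primitive vector $(x,y,z)\in\CO^3$ gives a minimal map $C\to E$ of degree $h(x,y)+2N(z)$.
\end{prop}

\begin{proof}
Identify the fibre found in Lemma \ref{lem:fibre} with $E$, and let $C\subset\widetilde A$ be its preimage. The fibre meets the branch locus of $\rho$ transversally in $2n$ points. So $C$ is a smooth connected curve of genus $n+1$ with a ramified double cover $\pi:C\to E$. As $C\cdot\widetilde R_x\le1$, the map $b$ restricts to an embedding $\iota:C\to A$. The image has class $L$ and contains $\Sigma$. The covering involution $\sigma$ of $\pi$ is induced by $-1_A$.

We claim that
$$
(\iota_*,\pi_*):H_1(C,\Z)\longrightarrow H_1(A,\Z)\oplus H_1(E,\Z)
$$
is surjective. Let $\Lambda$ be its image. The map $\iota_*$ is surjective by the Lefschetz theorem, so applying $1-\sigma$ shows that $2H_1(A,\Z)\oplus0\subset\Lambda$. If $\gamma$ is a path in $C$ between two points $s,s'\in\Sigma$, then $\gamma-\sigma\gamma$ is a cycle killed by $\pi_*$. Its class in $H_1(A,\Z/2\Z)=A[2]$ is $s'-s$. By Lemma \ref{lem:sigma}(3), we get $H_1(A,\Z)\oplus0\subset\Lambda$. Finally, $\pi_*$ is surjective because $\pi$ is a ramified double cover. This proves the claim.

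Put $\psi=(x,y)\in\Hom(A,E)$ and $\varphi=\psi\iota+z\pi$. By the claim, $\varphi_*$ is surjective when $(x,y,z)$ is primitive. Let $\omega\neq 0$ be a holomorphic form on $E$. Then $(\psi\iota)^*\omega$ is anti-invariant under $\sigma$ and $(z\pi)^*\omega$ is invariant. So the cross terms in $\int_C\varphi^*(\omega\wedge\bar\omega)$ vanish, and
$$
\deg\varphi=\deg(\psi\iota)+\deg(z\pi)=h(x,y)+2N(z).
$$
\end{proof}

\section{Primitive representations}

This section supplies the Hermitian forms to which Proposition \ref{prop:curve} will be applied. We need three classical facts.

\begin{lem}\label{lem:classical}
\begin{enumerate}
\item {\rm (Legendre, Gauss)} A positive integer congruent to $1,2,3,5$ or $6$ modulo $8$ is a sum $x_1^2+x_2^2+x_3^2$ with $\gcd(x_1,x_2,x_3)=1$.
\item {\rm (\cite{Ram17})} The form $x_1^2+2x_2^2+3x_3^2+6x_4^2$ represents every positive integer.
\item {\rm (See \cite[Chapters 25 and 41]{Voi21})} Let $p\in\{3,7\}$. A maximal order of the quaternion algebra over $\Q$ ramified at $p$ and $\infty$ has class number one. It has exactly $\frac{24}{p-1}\sum_{k\mid m,\,p\nmid k}k$ elements of reduced norm $m\ge1$.
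\end{enumerate}
\end{lem}

\begin{lem}\label{lem:two}
Let $\CO=\Z[\sqrt{-2}]$. Every $m\ge1$ equals $N(w)+2N(z)$ for some $w,z\in\CO$ with $w\notin3\CO$.
\end{lem}

\begin{proof}
Put $v=2^k$ if $m=4^k(8l+7)$, and $v=0$ if $m$ is not of this form. After removing powers of $4$, Lemma \ref{lem:classical}(1) gives $m-4v^2=x_1^2+x_2^2+x_3^2$ with the $x_i$ not all divisible by $3$. We may assume $x_2\equiv x_3\pmod 2$. Put $s=(x_2+x_3)/2$ and $u=(x_2-x_3)/2$. After exchanging $s$ and $u$ if necessary, $x_1$ and $s$ are not both divisible by $3$. Take $w=x_1+s\sqrt{-2}$ and $z=u+v\sqrt{-2}$.
\end{proof}

In $\Z[\alpha]$ we have $2=\alpha\bar\alpha$. By exchanging these two prime factors, any non-zero element can be made prime to a chosen one of them without changing its norm.

\begin{lem}\label{lem:seven}
Let $\CO=\Z[\alpha]$ and $m\ge1$.
\begin{enumerate}
\item We have $m=N(w)+2N(z)$ for some $w,z\in\CO$ with $w\equiv1\pmod{\bar\alpha}$.
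\item If $3\nmid m$, then $m=N(w)+3N(z)$ for some $w,z\in\CO$. If moreover $m\ge4$, one can take $z\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The quaternion order $\CO+\CO\mathbf{i}$, with $\mathbf{i}^2=-1$ and $\mathbf{i}x=\bar x\mathbf{i}$, has reduced discriminant $7$. So it is maximal, and $m=N(u)+N(v)$ by Lemma \ref{lem:classical}(3). If both norms are odd, then $u\equiv v\pmod 2$, and we replace $u,v$ by $\alpha(u\pm v)/2$. Thus we may assume that $N(v)$ is even and $u\ne0$. Then $N(v)=2N(z)$ for some $z$. Take $w$ prime to $\bar\alpha$ with $N(w)=N(u)$.

(2) The cases $m=1,2$ are clear. We have $7=N(2)+3N(1)$ and $14=N(2\alpha)+3N(\alpha)$, and solutions can be multiplied by $\sqrt{-7}$. So we may assume that $m\ge4$ is prime to $21$.

Consider the order $R=\CO+\CO\mathbf{j}$, with $\mathbf{j}^2=-3$ and $\mathbf{j}x=\bar x\mathbf{j}$. Its norm form is $N(w)+3N(z)$, its reduced discriminant is $21$, and its algebra is ramified at $3$ and $\infty$. So $R$ has index $7$ in a maximal order $\mathfrak{M}$. A three-dimensional subalgebra of $\mathfrak{M}/7\mathfrak{M}\cong\mathrm{M}_2(\F_7)$ is the stabilizer of a line. Thus $R$ consists of the elements of $\mathfrak{M}$ preserving some line $\ell\subset\F_7^2$. Since $|\mathfrak{M}^\times|=12$ and $R^\times=\{\pm1\}$, the orbit $\Omega=\mathfrak{M}^\times\ell$ contains six of the eight lines.

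Let $\gamma\in\mathfrak{M}$ have norm $m$. It permutes the eight lines, so $|\Omega\cap\gamma^{-1}\Omega|\ge4$. Hence $u\gamma u'\in R$ for at least $16$ of the $144$ pairs of units $(u,u')$. Write $\sigma_1(m)$ and $\sigma_0(m)$ for the sum and the number of the divisors of $m$. Counting triples $(u,\gamma,u')$ shows that $R$ has at least
$$
\frac{16}{144}\cdot12\,\sigma_1(m)\ge\frac43\sqrt m\,\sigma_0(m)>2\sigma_0(m)
$$
elements of norm $m$. At most $2\sigma_0(m)$ of them lie in $\CO$.
\end{proof}

We use the following forms $h_n$ of determinant $n$:
$$
\begin{array}{c|c|c|c|c}
n&3&4&5&6\\ \hline
\CO&\Z[\sqrt{-2}]&\Z[\sqrt{-2}]&\Z[\alpha]&\Z[\sqrt{-2}]\\
h_n&[2,1+\sqrt{-2},3]&[2,\sqrt{-2},3]&[3,\alpha^2,3]&[3,1+\sqrt{-2},3]
\end{array}
$$

\begin{prop}\label{prop:universal}
Each $h_n$ satisfies the conditions of Setup \ref{setup}. Moreover, every $d\ge2$ is the value of $H_n(x,y,z)=h_n(x,y)+2N(z)$ at a primitive vector.
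\end{prop}

\begin{proof}
Write $h_n=[a,\beta,3]$. These forms are positive definite and indivisible. In each case $\beta$ has the least norm in its class modulo $a$. So \eqref{eq:square} gives $h_n(x,y)\ge3$ when $N(y)=1$. When $N(y)\ge2$, it gives $h_n(x,y)\ge 2n/a\ge3$. Since $h_n(1,0)=a$, the first assertion follows.

We have $H_n(0,0,1)=2$. Let $d\ge3$.

\smallskip
{\bf Case $n=3$.} By \eqref{eq:square},
$$
H_3(x,2y,1)=2\big(N(x+\beta y)+3N(y)\big)+2 .
$$
This gives all even $d$, by Lemma \ref{lem:classical}(2). For odd $d$, put $m=2d-5\equiv1\pmod4$. Write $2m$ as a sum of three squares, two of which must be odd. This yields $m=s^2+t^2+2r^2$, where we may take $s$ odd and $t$ even. Then $r$ is even as well, so $m=s^2+4N(z)$ for some $z$. We obtain
$$
H_3\Big(\frac{s-1}2,1,z\Big)=\frac{s^2+5}2+2N(z)=d .
$$

{\bf Case $n=4$.} Here
\begin{align*}
H_4(x,\sqrt{-2}\,y,1)&=2\big(N(x-y)+2N(y)\big)+2,\\
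H_4(x,1,z)&=N(1-\sqrt{-2}\,x)+2N(z)+2 .
\end{align*}
Every element of odd norm has the form $1-\sqrt{-2}\,x$. So by Lemma \ref{lem:two}, the first identity gives all even $d$ and the second gives all odd $d$.

\smallskip
{\bf Case $n=5$.} Putting $w=3x+\alpha^2y$, we have
$$
3H_5(x,y,z)=N(w)+5N(y)+6N(z),
$$
and $w$ is subject only to the condition $w\equiv\alpha^2y\pmod3$. The element $\alpha$ generates the multiplicative group of $\CO/3\CO=\F_9$, and $\bar\alpha\equiv\alpha^3$. The residues of norm $-1$ are $\pm\alpha,\pm\bar\alpha$, and those of norm $1$ are $\pm1,\pm\alpha^2$.

For odd $d$, Lemma \ref{lem:seven}(2) gives $(3d-5)/2=N(u)+3N(z)$. Then $N(u)\equiv-1\pmod 3$. After conjugating $u$ and changing its sign if necessary, $u\equiv\alpha\pmod3$. Take $y=1$ and $w=\alpha u$.

For even $d\ge6$, it gives $(3d-10)/2=N(u)+3N(z)$ with $z\ne0$, and we may take $z$ prime to $\alpha$. Now $N(u)\equiv1\pmod3$, so one of $\pm\alpha u,\pm\bar\alpha u$ is congruent to $\alpha^3$. Take this element as $w$, and take $y=\alpha$. The vector is primitive because $y$ and $z$ are coprime. Finally, $H_5(\bar\alpha,1,0)=4$.

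\smallskip
{\bf Case $n=6$.} Since $3=\beta\bar\beta$, we have
$$
H_6(x,1,z)=N(1+\bar\beta x)+2N(z)+2 .
$$
By Lemma \ref{lem:two}, $d-2=N(w)+2N(z)$ with $w\notin3\CO$. As $\CO/\bar\beta\CO=\F_3$, one of $\pm w,\pm\bar w$ has the form $1+\bar\beta x$.
\end{proof}

\section{The intersection of all elliptic loci}

In this section we construct the example of genus three and then prove Theorem \ref{thm:main}.

\subsection{Genus three}

\begin{prop}\label{prop:three}
Let $\CO=\Z[\alpha]$. There is a non-hyperelliptic curve $C_0$ of genus three with a minimal map of every degree $d\ge2$ to $E$.
\end{prop}

\begin{proof}
Equip $E^3$ with the polarization given by the matrix
$$
\begin{pmatrix}2&\alpha&0\\ \bar\alpha&2&0\\0&0&2\end{pmatrix}.
$$
Its pull-back by $(x,y,z):E\to E^3$ has degree
$$
H(x,y,z)=N(\bar\alpha x+y)+N(y)+2N(z).
$$
Note that $H\ge2$ on non-zero vectors. The kernel of the polarization is the orthogonal sum of $E[\bar\alpha]\times E[\alpha]$ and $E[2]$. Let $P$ and $P'$ generate $E[\alpha]$ and $E[\bar\alpha]$, and put
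$$
G=\langle(P',0,P),\,(0,P,P')\rangle .
$$
This is the graph of an isomorphism between two symplectic planes over $\F_2$, so it is maximal isotropic. Hence $J=E^3/G$ is principally polarized. Both $E^2\times0$ and $0\times E$ embed in $J$, and $\sigma=\mathrm{diag}(-1,-1,1)$ induces a polarized involution of $J$.

Suppose that $J$ is decomposable. Its unique decomposition into indecomposable principally polarized factors then has one or three elliptic factors. So $\sigma$ preserves one of them, and acts on it by $\pm1$. This factor has degree $1$ and lies in $E^2\times0$ or $0\times E$, contradicting $H\ge2$. By \cite{OU73}, an indecomposable principally polarized abelian threefold is the Jacobian of a smooth curve. Write $J=JC_0$.

The vector $(0,0,1)$ gives an embedding $E\to J$ of degree $2$. For $d\ge3$, Lemma \ref{lem:seven}(1) gives $x,z$ with $H(x,1,z)=d$. Suppose that a point $T\ne0$ lies in the kernel of the corresponding map $E\to J$, so that $(xT,T,zT)\in G$. Then $T=P$ and $zP\in\{P',P+P'\}$. This is impossible since $zP\in E[\alpha]$. So the map is an embedding, and its dual gives a minimal map of degree $d$.

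It remains to show that $C_0$ is not hyperelliptic. The three coordinate vectors give double covers $C_0\to E$, with involutions $\sigma_1,\sigma_2$ and $\sigma_3=\sigma$. On the tangent space of $J$, each $\sigma_i$ is minus the reflection in the $i$-th coordinate vector. So $\sigma_1,\sigma_2$ generate a dihedral group of order $8$ with centre $\langle\sigma_3\rangle$.

If $C_0$ were hyperelliptic, this group would act faithfully on $\PP^1$. It would act freely on the branch points, since point stabilizers on $C_0$ are cyclic. So $C_0$ would have an equation $v^2=t^8+ct^4+1$, with the group generated by $t\mapsto \sqrt{-1}\,t$ and $t\mapsto1/t$. The elliptic quotients
$$
v^2=u^4+cu^2+1\qquad\text{and}\qquad v^2=u^4-4u^2+c+2
$$
would both be isomorphic to $E$. They have Legendre parameters $\lambda=(c+2)/4$ and $\lambda'=1/2-1/\sqrt{c+2}$, which satisfy $\lambda(2\lambda'-1)^2=1$. But $3\mid j(E)$, so every Legendre parameter of $E$ is congruent to $-1$ modulo each prime above $3$. This contradicts the last equation.
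\end{proof}

\begin{rem}\label{rem:klein}
It matters that $G$ is not an $\CO$-submodule. The $\CO$-linear choice gives the Klein quartic, whose lattice is described by Elkies \cite{Elk99}. That lattice has $42$ vectors of norm $2$ and $84$ of norm $4$. The latter are therefore all multiples of the former by $\alpha$ or $\bar\alpha$, and the Klein quartic is not $4$-elliptic.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
Clearly (2) implies (1). Lemma \ref{lem:CS} with $(d,d')=(2,3)$ and Proposition \ref{prop:obstruction} show that (1) implies (3). For $g=3$, statement (2) is Proposition \ref{prop:three}. For $4\le g\le7$, it follows from Propositions \ref{prop:curve} and \ref{prop:universal} with $n=g-1$. \qed

\smallskip
Corollary \ref{cor:howe} follows from Theorem \ref{thm:main}, Lemma \ref{lem:CS} and the genus two examples of \cite{How26}.

By Proposition \ref{prop:obstruction}, every curve in $\CZ_3$ has a Jacobian with complex multiplication. Thus $\CZ_3$ is countable and closed, hence finite. We do not know whether this persists.

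\begin{quest}
Is $\CZ_g$ finite for $4\le g\le7$?
\end{quest}

\section{Curves of higher genus}

We now obtain Theorem \ref{thm:large} from double covers of the plane quartic $C_0$ of Proposition \ref{prop:three}.

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Proposition \ref{prop:obstruction} and Theorem \ref{thm:main}, only $g\ge8$ remains. Write
$$
g=5+2e-k,\qquad e\ge3\text{ odd},\quad 0\le k\le3 .
$$
There is a simply branched map $t:C_0\to\PP^1$ of degree $e$. For $e=3$, project from a general point of $C_0$. For $e\ge5$, a general line bundle of degree $e$ maps $C_0$ immersively and birationally onto its image, and we take a general pencil of its sections.

We claim that $E$ is a double cover of $\PP^1$ branched at four points of which exactly $k$ are branch points of $t$. For $k\le2$, prescribe $k$ of the points and choose the others generally. For $k=3$, place two branch points of $t$ at $0$ and $\infty$, and let $s$ have the largest absolute value among the remaining ones. Since $j(E)\ne0$, the curve $E$ has a Legendre parameter $\lambda$ with $|\lambda|>1$. Take $\{0,\infty,s,\lambda s\}$. This proves the claim.

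Let $C$ be the normalization of $C_0\times_{\PP^1}E$, with projections $p:C\to C_0$ and $\eta:C\to E$. The double cover $p$ has $4e-2k>0$ branch points. So $C$ is connected of genus $g$, and $p_*$ is surjective on $H_1$. Choose a ramification point of $E\to\PP^1$ as the origin. Then $\eta$ has degree $e$, and $\eta\tau=-\eta$ for the covering involution $\tau$ of $p$.

For $m\ge2$, let $\varphi_m:C_0\to E$ be minimal of degree $m$. Then $\varphi_mp$ is minimal of degree $2m$. As in the proof of Proposition \ref{prop:curve}, the map $\varphi=\varphi_mp+\eta$ has degree $2m+e$. Since $\varphi_*(1+\tau_*)=2(\varphi_mp)_*$, the cokernel of $\varphi_*$ is killed by $2$. Its order divides the odd number $2m+e$, so $\varphi$ is minimal.

We thus obtain all even degrees $d\ge4$ and all odd degrees $d\ge e+4$. Since $e+3\le g/2+2$, the theorem follows.
\end{proof}

\begin{rem}
By Lemma \ref{lem:CS}, a curve that is $d$-elliptic for all $d\ge d_0$ satisfies $g\le d_0^2+d_0+1$. So the threshold in Theorem \ref{thm:large} must grow at least like $\sqrt g$. We have not determined its true order.
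\end{rem}

\end{document}
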